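\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Nm{{\rm Nm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{$S_n$-number fields with a single large ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that infinitely many quintic $S_5$-fields ramify at exactly one
prime. We then prove, for all $n\geq 7$ in eight of the twelve residue
classes modulo $12$, that infinitely many $S_n$-fields ramify at exactly
one prime not dividing $n!$. Both results are unconditional. The fields are
fibres of three-point covers of the line, chosen so that the large ramified
prime is a value of a polynomial known to represent infinitely many primes.
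\end{abstract}

\section{Introduction}

By an $S_n$-field we mean a number field of degree $n$ whose normal closure
has Galois group $S_n$. Bhargava \cite{Bhamass} conjectures that the number
of such fields with absolute discriminant at most $X$ is asymptotic to
$c_nX$, where $c_n$ is a product of local masses. Davenport--Heilbronn
\cite{DH} proved this for $n=3$, and Bhargava \cite{B4,B5} for $n=4,5$.
Shankar and Tsimerman \cite{ST} derive it for all $n$ from an assumption on
the number of polynomials $f$ for which $\Z[x]/f(x)$ has large index in its
maximal order.

The conjecture rests on the principle that local behaviour at different
primes is independent. That principle also makes predictions about very
sparse sets of discriminants. In particular, it suggests that the number of
$S_n$-fields that ramify at a single prime $p\leq X$ has order $X/\log X$;
see Jones--Roberts \cite{JR} for data in small degree. (Throughout, primes
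are finite primes.) The existence of even one such field for each $n$ would
follow from a conjecture of Boston and Markin \cite{BM}.

Much less has been proved. Plans \cite{Plans} obtains $S_n$-fields with one
ramified prime from Schinzel's Hypothesis H. Unconditionally, Bary-Soroker
and Schlank \cite{BSS} realize every $S_n$ with at most four ramified
places. Modular forms of level one give nonsolvable fields ramified only at
$p$ \cite{SerreB}, but their Galois groups grow with $p$. To our knowledge,
no fixed nonsolvable group has been shown to occur infinitely often over
$\Q$ with only one ramified prime.

We show that $S_5$ does. Theorem \ref{th5} states that there are
$\gg X^{3/4}/\log X$ primes $p\leq X$ for which $-p^3$ is the discriminant
of an $S_5$-field. In higher degree we obtain a similar result away from the
primes dividing the order of the group. Theorem \ref{thn} states that if
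$n\geq 7$ and $n\not\equiv 0,2,8,11\pmod{12}$, then for at least
$X^{2/3-o(1)}$ primes $p\leq X$ there is an $S_n$-field in which $p$ is the
only ramified prime larger than $n$. One such prime is necessary in an
infinite family, by the Hermite--Minkowski theorem.

Like Shankar and Tsimerman, we work with polynomials of very large index,
but we force the index by an algebraic identity. Take a cover of $\P^1$
branched over three points, and its fibre over a rational number $t$. A
prime at which $t$ meets a branch point is unramified in the fibre if the
order of the local monodromy divides the intersection multiplicity. If two
of the local monodromies have orders $2$ and $4$, we can choose $t$ so that
the only large ramified primes divide $a^2+b^4$. If they have orders $3$ and
$3$, or $2$ and $3$, we can arrange that they divide a value of a binary
cubic form. These polynomials represent infinitely many primes, by
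Friedlander--Iwaniec \cite{FI}, Heath-Brown \cite{HB} and
Heath-Brown--Moroz \cite{HBM}.

The use of perfect powers to remove ramification is familiar from
Darmon--Granville \cite{DG} and Malle--Roberts \cite{MR}, and specializing
at prime values is the strategy of \cite{BSS}. The covers we use in high
degree come from two classical sources: the Pad\'e approximants to $x^{1/e}$
used by Thue, and the algebraic hypergeometric functions of Schwarz and
Klein. Our contribution is to match covers to the available theorems on
primes, to determine their Galois groups over $\Q$, and, in degree five, to
remove the ramification at every small prime.

These results fall short of the conjectures above. We prove no new case of
Bhargava's asymptotic. For $n\geq 7$ we do not control the primes up to $n$,
and four residue classes modulo $12$ are left open.

Section 2 treats quintic fields by explicit computation. Section 3 treats
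higher degrees and can be read independently.

\section{Quintic fields ramified at one prime}

Define the positive definite quadratic form
\begin{equation*}
g(u,v)=1600u^2+540uv+5319v^2.
\end{equation*}
Our aim in this section is the following theorem.

\begin{theorem}\label{th5}
Let $m$ and $b$ be integers such that $p=g(m,b^2)$ is prime. Then
\begin{equation}\label{eqf}
f(x)=x^3(x-25b)^2-4p(x+2b)
\end{equation}
defines an $S_5$-field of discriminant $-p^3$. The number of such primes
$p\leq X$ is $\gg X^{3/4}/\log X$.
\end{theorem}

We compute the discriminant of $f$ in \S2.1 and show in \S2.2 that every
prime other than $p$ is unramified. The proof is completed in \S2.3.

\subsection{The basic identity}

Fix $m$, $b$ and $p$ as in the theorem and set $a=160m+27b^2$. Since
$84375=3^3\cdot5^5$, expanding gives
\begin{equation}\label{eq16p}
16p=a^2+3^35^5b^4.
\end{equation}

\begin{lemma}\label{lemcong}
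We have $(b,10)=1$, $(a,30b)=1$ and $p\nmid 30ab$. Moreover
$p\equiv 3\pmod 4$ and $p\equiv -1\pmod 5$.
\end{lemma}
\begin{proof}
Since $p$ is prime, $b\neq0$. Hence \eqref{eq16p} gives $p>5000b^4$, and
$p\nmid 30b$. We have $p\equiv 5319b^4\equiv -b^4\pmod{20}$, so $(b,10)=1$
and $p\equiv-1\pmod{20}$. It follows that $a$ is odd. By \eqref{eq16p}, a
prime dividing both $a$ and $15b$ would equal $p$, and if $p$ divided $a$
then it would divide $15b$. Both are impossible.
\end{proof}

Let $Q(x)=2x^2-20bx-75b^2$. Direct expansion shows that
\begin{equation}\label{eqid}
4x^3(x-25b)^2-3^35^5b^4(x+2b)=(x-30b)Q(x)^2.
\end{equation}
Together with \eqref{eq16p}, this yields
\begin{equation}\label{eqid2}
4f(x)=(x-30b)Q(x)^2-a^2(x+2b).
\end{equation}

\begin{lemma}\label{lemdisc}
The discriminant of $f$ is $\Delta(f)=-2^{10}p^3a^4$.
\end{lemma}
\begin{proof}
Regard $b$ and $p$ in \eqref{eqf} as indeterminates of weights $1$ and $4$.
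Then $\Delta(f)$ is homogeneous of weight $20$. It therefore has degree at
most $5$ in $p$, and its $p^5$-term is $\Delta(x^5-4px)=-2^{18}p^5$.

Now fix $b\neq0$. At $p=0$ the polynomial $f$ has two distinct roots, so
$\Delta(f)$ vanishes there to order at least $3$. At $16p=3^35^5b^4$ it has
three distinct roots by \eqref{eqid}, so $\Delta(f)$ vanishes there to order
at least $2$. Hence $\Delta(f)=-2^{10}p^3(16p-3^35^5b^4)^2$, and we apply
\eqref{eq16p}.
\end{proof}

\subsection{The primes other than $p$}

\begin{proposition}\label{propunr}
The splitting field of $f$ is unramified at every prime $q\neq p$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemdisc}, only $q=2$ and the primes $q\mid a$ need to be
considered.

Suppose that $q\mid a$, so that $q\nmid 30b$. Let $R$ be the ring of
integers of the maximal unramified extension of $\Q_q$. The numbers
\begin{equation*}
\Delta(Q)=1000b^2,\qquad Q(30b)=1125b^2,\qquad Q(-2b)=-27b^2
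\end{equation*}
are units in $R$. Thus $Q$ has two roots in $R$ that are distinct modulo
$q$, and for each root $r$ the elements $Q'(r)$, $r-30b$ and $r+2b$ are
units. By \eqref{eqid2},
\begin{equation*}
\frac{4f(r+ay)}{a^2}=(r+ay-30b)\bigl(Q'(r)y+2ay^2\bigr)^2-(r+ay+2b).
\end{equation*}
Modulo $q$ the right hand side is $(r-30b)Q'(r)^2y^2-(r+2b)$, which has two
simple roots. By Hensel's lemma, $f$ has two roots in $R$ congruent to $r$.
This gives four distinct roots of $f$ in $R$, so $f$ splits over $R$.

Suppose that $q=2$. Since $b$ and $p$ are odd,
\begin{equation*}
\frac{f(2y)}{8}=y^3(2y-25b)^2-p(y+b)\equiv y^3+y+1\pmod 2.
\end{equation*}
By Hensel's lemma, three roots of $f$ lie in an unramified extension of
$\Q_2$. The inertia group can therefore at most exchange the other two. But
$\sqrt{\Delta(f)}$ lies in $\Q_2(\sqrt{-p})$, which is unramified because
$-p\equiv1\pmod4$. So inertia acts by even permutations, and hence
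trivially.
\end{proof}

\subsection{Prime values}

We use Xiao's extension of the Friedlander--Iwaniec theorem. The statement
below is the lower bound contained in the asymptotic formula of \cite{Xiao}.

\begin{theorem}[\cite{Xiao}]\label{thxiao}
Let $h$ be a primitive positive definite integral binary quadratic form with
$h(x,1)\not\equiv x(x+1)\pmod 2$. The number of $(m,b)\in\Z^2$ for which
$h(m,b^2)$ is a prime at most $X$ is $\gg_h X^{3/4}/\log X$ for large $X$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{th5}:} By Lemma \ref{lemcong} we have
$f(x)\equiv x^5-x-2b\pmod5$ with $5\nmid b$. This Artin--Schreier polynomial
is irreducible, so $K=\Q[x]/f(x)$ is a field.

Modulo $p$ we have $f(x)\equiv x^3(x-25b)^2$, with $p\nmid 25b$. The values
$f(0)=-8pb$ and $f(25b)=-108pb$ are exactly divisible by $p$. So over $\Z_p$
the polynomial $f$ is the product of a cubic that is Eisenstein in $x$ and a
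quadratic that is Eisenstein in $x-25b$. Since $p>3$, both factors are
tamely ramified, and $p^3$ exactly divides the discriminant of $K$. By
Proposition \ref{propunr} and the sign of $\Delta(f)$, that discriminant is
$-p^3$.

A generator of inertia at $p$ has cycle type $(3,2)$, so its cube is a
transposition. A transitive subgroup of $S_5$ containing a transposition is
all of $S_5$. Hence $K$ is an $S_5$-field.

Finally, $g$ is primitive and $g(x,1)\equiv1\pmod2$, so Theorem \ref{thxiao}
applies to it. Each prime has $O(1)$ representations by $g$, and the count
follows. $\Box$

\subsection{Remarks}

\begin{enumerate}
\item Taking $m=b=1$ gives the prime $p=7459$. Thus
  $x^3(x-25)^2-29836(x+2)$ defines an $S_5$-field of discriminant $-7459^3$.

\item The index of $\Z[x]/f(x)$ in the maximal order is $32a^2$, which is
  typically of the same size as $p$.

\item Under $x=5by$, the roots of $f$ become the fibre of
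  \begin{equation*}
  \phi(y)=\frac{4y^3(y-5)^2}{27(5y+2)}
  \qquad\mbox{over}\qquad
  t=\frac{16p}{3^35^5b^4}=1+\frac{a^2}{3^35^5b^4}.
  \end{equation*}
  This map has ramification types $(3,2)$, $(2,2,1)$ and $(4,1)$ over $0$,
  $1$ and $\infty$, which explains the exponents of $a$ and $b$. The
  constants are chosen to remove the ramification at $2$, $3$ and $5$.
\end{enumerate}

\section{$S_n$-fields ramified at one prime larger than $n$}

Let $P_n(X)$ be the number of primes $p$ with $n<p\leq X$ for which some
$S_n$-field ramifies at $p$ and at no other prime larger than $n$.

\begin{theorem}\label{thn}
Let $n\geq7$ with $n\not\equiv0,2,8,11\pmod{12}$. For an absolute constant
$c$ and all large $X$, we have
\begin{equation*}
P_n(X)\gg_n \frac{X^{2/3}}{(\log X)^{c}}.
\end{equation*}
If $n\equiv1\pmod4$, then $P_n(X)\gg_n X^{3/4}/\log X$.
\end{theorem}

Every such $n$ satisfies $n\equiv1\pmod3$, $n\equiv1\pmod4$, or
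$n\equiv3,6\pmod{12}$. General facts about covers are collected in \S3.1. We
construct covers for the first two cases in \S3.2 and for the third in
\S3.3. In \S3.4 we specialize them.

\subsection{Three-point covers and their fibres}

A {\it three-point cover} is a function $\phi\in\Q(x)$ of degree $n$ that is
unramified outside the fibres over $0$, $1$ and $\infty$. Its geometric
monodromy group is a transitive subgroup of $S_n$, generated by local
monodromies $g_0,g_1,g_\infty$ with product $1$. We call $\phi$ {\it full}
if this group contains $A_n$. From now on $n\geq7$.

For $t\in\Q\setminus\{0,1\}$, let $K_t$ be the \'etale $\Q$-algebra of the
fibre $\phi^{-1}(t)$. Let $\delta_\phi(t)$ be the discriminant of the
extension $\Q(x)/\Q(t)$ given by $t=\phi(x)$. We write $\sim$ for equality
up to nonzero squares. Then
\begin{equation}\label{eqdelta}
\delta_\phi(t)\sim C\,t^{i}(1-t)^{j},
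\end{equation}
where $C\in\Q^\times$, and $(-1)^i$ and $(-1)^j$ are the signs of $g_0$ and
$g_1$.

The following description of ramification in $K_t$ is standard; see Beckmann
\cite{Beck}. We recall the argument because the Galois closures of our
covers may contain new constants.

\begin{proposition}\label{propbeck}
Let $\phi$ be full, let $q>n$ be prime, and let $t\in\Q\setminus\{0,1\}$.
Put $r_0=v_q(t)$, $r_1=v_q(1-t)$ and $r_\infty=-v_q(t)$. If no $r_i$ is
positive, then $K_t$ is unramified at $q$. If $r_i>0$, then the image in
$S_n$ of inertia at $q$ is generated by a conjugate of $g_i^{r_i}$.
\end{proposition}
\begin{proof}
Let $R$ be the completed ring of integers of the maximal unramified
extension of $\Q_q$. The monodromy group has order prime to $q$. By
Grothendieck's specialization theorem \cite[Exp.~XIII]{SGA}, the geometric
cover has a model over $\P^1_R$ that is \'etale off the three sections and
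tame along them. The cover has no nontrivial geometric automorphism, since
$A_n$ has trivial centralizer in $S_n$. Hence the model is isomorphic to
$\phi$ over the fraction field of $R$. This proves the first claim.

By Abhyankar's lemma, the restriction of the model to $R[[t]]$ is a disjoint
union of covers $y^d=t$, one for each $d$-cycle of $g_0$. The same holds at
$1$ and $\infty$. Specializing $t$ proves the second claim.
\end{proof}

\begin{lemma}\label{lemfull}
Let $G\leq S_n$ be transitive and contain an $m$-cycle, where $(m,n)=1$ and
$m\leq n-3$. Suppose that $m>n/2$, or that $m>n/3$ and $G$ has no system of
two blocks. Then $G$ contains $A_n$.
\end{lemma}
\begin{proof}
Suppose that $G$ has blocks of size $d$, with $1<d<n$. If the cycle moves a
block, then that block lies in its support and the images of the block cover
the support. So $d$ divides both $m$ and $n$, which is impossible. Otherwise
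the support lies in one block, so $d\geq m>n/3$. Then there are two blocks
and $m\leq n/2$, contrary to hypothesis.

Thus $G$ is primitive. By a theorem of Jones \cite{Jones}, a primitive group
containing a nontrivial cycle with at least three fixed points contains
$A_n$.
\end{proof}

\begin{lemma}\label{lemhilb}
Let $\phi$ be full. Let $\tau\in\Q(s)$ be nonconstant of degree less than
$n$, and suppose that $\delta_\phi(\tau(s))$ is not a square in $\Q(s)$.
Then $K_{\tau(s)}$ is an $S_n$-field for all but $O_{\phi,\tau}(Z)$ rational
numbers $s$ of height at most $Z$.
\end{lemma}
\begin{proof}
The Galois group over $\Q(s)$ has index less than $n$ in the Galois group
over $\Q(t)$. Since $A_n$ has no proper subgroup of index less than $n$, the
former group contains $A_n$. The discriminant is not a square, so the group
is $S_n$. The exceptional $s$ lie in a thin subset of $\P^1(\Q)$, and such a
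set has $O(Z)$ points of height at most $Z$ \cite[\S9.7]{SerreMW}.
\end{proof}

\subsection{Covers from Pad\'e approximants}

Let $e\in\{3,4\}$ and $k\geq2$, and set $n=ek+1$ and $\nu=1/e$. Let
$\Lambda$ be the set of the $2k+2$ numbers $j$ and $j+\nu$ with
$0\leq j\leq k$. Define $A,B\in\Q[x]$ by
\begin{equation}\label{eqpade}
x^\nu A(x)-B(x)=\sum_{\lambda\in\Lambda}
\frac{x^\lambda}{\prod_{\mu\in\Lambda,\,\mu\neq\lambda}(\lambda-\mu)}.
\end{equation}
Comparing coefficients shows that $A$ is a positive rational multiple of
\begin{equation}\label{eqjac}
\sum_{j=0}^k\binom{k+\nu}{k-j}\binom{k-\nu}{j}x^j
=(1-x)^kP_k^{(\nu,-\nu)}\Bigl(\frac{1+x}{1-x}\Bigr),
\end{equation}
where $P_k^{(\nu,-\nu)}$ is the Jacobi polynomial. The symmetry
$\lambda\mapsto k+\nu-\lambda$ of $\Lambda$ gives $B(x)=x^kA(1/x)$. In
particular, $A$ and $B$ have degree $k$ and positive coefficients. We set
\begin{equation*}
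\phi_e(x)=\frac{xA(x)^e}{B(x)^e}.
\end{equation*}

\begin{lemma}\label{lempade}
The function $\phi_e$ is a full three-point cover of degree $n$. Each of
$g_0$ and $g_\infty$ is a product of $k$ disjoint $e$-cycles, and $g_1$ is a
$(2k+1)$-cycle.
\end{lemma}
\begin{proof}
The right hand side of \eqref{eqpade} is a divided difference of order
$2k+1$ of the function $\lambda\mapsto\exp(\lambda\log x)$. It therefore
vanishes to order exactly $2k+1$ at $x=1$. Since $B(1)>0$, the same is true
of $\psi-1$, where $\psi=x^\nu A/B$. Now
\begin{equation*}
\psi'=\frac{x^{\nu-1}W}{B^2},\qquad W=\nu AB+x(A'B-AB').
\end{equation*}
The polynomial $W$ has degree at most $2k$, so it is a nonzero multiple of
$(x-1)^{2k}$. A multiple root of $AB$ would be a root of $W$, whereas
$A(1)B(1)>0$. Hence $xAB$ is squarefree and $\phi_e$ has degree $n$. The
ramification is now read off from $\phi_e(1)=1$ and
$\phi_e'=eA^{e-1}W/B^{e+1}$.

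The length $m=2k+1$ is prime to $n$ and exceeds $n/2$. Also $n-m=(e-2)k$ is
at least $3$ unless $n=7$. So Lemma \ref{lemfull} applies for $n>7$. For
$n=7$, the only transitive groups of order divisible by $5$ are $A_7$ and
$S_7$.
\end{proof}

\begin{lemma}\label{lempadedisc}
We have $\delta_{\phi_3}(t)\sim C_3$ and $\delta_{\phi_4}(t)\sim C_4t^k$,
where each $C_e$ is a rational number with odd valuation at some prime.
\end{lemma}
\begin{proof}
Since $g_1$ is even, \eqref{eqdelta} shows that it is enough to compute the
discriminant over $\Q((t))$. Let $E=\Q[x]/A(x)$ and let $\alpha\in E$ be the
class of $x$. Near $x=\alpha$ we have $t=\alpha y^e$, where
$y=(x/\alpha)^{1/e}A/B$ is a local parameter. So over $\Q((t))$ the algebra
of the cover is
\begin{equation*}
\Q((t))\times E((t))[y]/(y^e-t/\alpha),
\end{equation*}
and its discriminant is $\Delta(A)^e\,\Nm\bigl(\Delta(y^e-t/\alpha)\bigr)$.

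For $e=4$ we use $\Delta(y^4-u)=-256u^3$ and \eqref{eqjac} to obtain
\begin{equation*}
\delta_{\phi_4}(t)\sim t^k\,\Nm(-\alpha)=t^k\prod_{j=1}^k\frac{4j+1}{4j-1}
\sim t^k\cdot3\cdot5\cdot7\cdots n.
\end{equation*}
By Bertrand's postulate, some prime divides $3\cdot5\cdots n$ exactly once.

For $e=3$ we use $\Delta(y^3-u)=-27u^2$ to obtain
$\delta_{\phi_3}(t)\sim(-3)^k\Delta(A)$. By \eqref{eqjac} and the formula
for the discriminant of a Jacobi polynomial \cite[Theorem 6.71]{Sz},
\begin{equation}\label{eqjacdisc}
\Delta(A)\sim\prod_{j=1}^k j^{\,j}(3j+1)^{j-1}(3j-1)^{j-1}(k+j)^{k-j}.
\end{equation}
There is a prime $\ell$ with $2k<\ell\leq3k+1$. For $k\geq13$ this follows
from Nagura's theorem \cite{Nag} that $(x,6x/5)$ contains a prime when
$x\geq25$. For $2\leq k\leq12$, one of $5,7,11,17,23,29$ will do. Since
$\ell\geq5$, we have $\ell=3j\pm1$ with $j$ even and $j\leq k$. Since
$2\ell>3k+1$, no other factor in \eqref{eqjacdisc} is divisible by $\ell$.
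So the valuation of the product at $\ell$ is $j-1$, which is odd.
\end{proof}

For $e=4$ we need a quotient of this cover. Let $\sigma(x)=-(x-1)^2/(4x)$,
which generates the functions invariant under $x\mapsto1/x$. Since
$\phi_4(1/x)=1/\phi_4(x)$, there is a function $\Phi\in\Q(x)$ of degree $n$
with $\Phi\circ\sigma=\sigma\circ\phi_4$.

\begin{proposition}\label{propPhi}
The function $\Phi$ is a full three-point cover with $g_0\neq1$, $g_1^2=1$
and $g_\infty^4=1$. Moreover, $\delta_\Phi(1+s^2)$ is not a square in
$\Q(s)$.
\end{proposition}
\begin{proof}
The map $\sigma$ sends $0$ and $\infty$ to $\infty$. It is ramified only at
$1$ and $-1$, which it sends to $0$ and $1$. So $\sigma\circ\phi_4$ is
branched only over $0,1,\infty$, and its ramification indices equal $2$ over
$1$ and divide $4$ over $\infty$. The ramification indices of $\Phi$ divide
those of $\Phi\circ\sigma=\sigma\circ\phi_4$. Comparing indices at $x=1$
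shows that $\Phi(0)=0$ with index $2k+1$. This proves the claims about the
$g_i$.

Since $n$ is odd, $\sigma(x)$ and $\phi_4(x)$ generate $\Q(x)$. Hence
$\phi_4$ is the pullback of $\Phi$ along $\sigma$. It follows that $\Phi$ is
full and that $\delta_\Phi(\sigma(t))\sim C_4t^k$. Write
$\delta_\Phi(t)\sim Ct^i(1-t)^j$. As $\sigma(t)\sim-t$ and
$1-\sigma(t)\sim t$, we get $C\sim\pm C_4$. Therefore
$\delta_\Phi(1+s^2)\sim\pm C_4(1+s^2)^i$, which is not a square by Lemma
\ref{lempadedisc}.
\end{proof}

\subsection{Covers from tetrahedral hypergeometric functions}

\begin{proposition}\label{proptet}
Let $n\geq7$ with $n\equiv3$ or $6\pmod{12}$. There is a full three-point
cover $\phi$ of degree $n$ with $g_0^3=1$, $g_1^2=1$ and $g_\infty^2\neq1$,
such that $\delta_\phi(t)\sim C(1-t)$ for some $C\in\Q^\times$.
\end{proposition}
\begin{proof}
Define an integer $m$ and exponents $(\theta_0,\theta_1,\theta_\infty)$ by
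\begin{equation*}
\begin{array}{lll}
m=(n+1)/2\equiv2\pmod6,&\quad(1/2,\,1/3,\,m/3)&
\quad\mbox{if }n\equiv3\pmod{12};\\[.05in]
m=(n-4)/2\equiv1\pmod6,&\quad(1/3,\,4/3,\,m/3)&
\quad\mbox{if }n\equiv6\pmod{12}.
\end{array}
\end{equation*}
Let $w(x)$ be a ratio of two independent solutions of the hypergeometric
equation with these exponent differences at $0,1,\infty$. By changing signs
and adding integers with even sum, the two triples become $(1/2,1/3,1/3)$
and $(1/3,2/3,1/3)$. These are the tetrahedral entries of Schwarz's list
\cite{Schwarz}. Thus the monodromy group $\Gamma\subset{\rm PGL}_2(\C)$ of
$w$ is isomorphic to $A_4$.

Let $\pi:\P^1\to\P^1$ be the quotient by $\Gamma$, normalized to have
ramification indices $3,2,3$ over $0,1,\infty$. Following Klein, we set
$\phi=\pi\circ w$. This function is single-valued and algebraic, hence
rational.

\smallskip\noindent{\it Ramification.} Away from $0,1,\infty$ the function
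$w$ is locally injective, so there $\phi$ has the same ramification index as
$\pi$. At $i\in\{0,1,\infty\}$, the function $w$ is a M\"obius transform of
the $\theta_i$-th power of a local parameter. If $\theta_i=1/2$, then
$\phi(i)=1$ with index $1$. Otherwise $\phi(i)\in\{0,\infty\}$ with index
$3\theta_i$. Replacing $\pi$ by $1/\pi$ if necessary, we assume that
$\phi(\infty)=\infty$.

Let $d$ be the degree of $\phi$. By Riemann--Hurwitz, $d+2$ points lie over
$\{0,1,\infty\}$. Summing over these points the index of $\phi$ divided by
the index of $\pi$ gives
\begin{equation*}
\frac{7d}{6}=(d-1)+\theta_0+\theta_1+\theta_\infty.
\end{equation*}
In both cases $d=n$. Since $3\mid n$, the exceptional indices $3\theta_i$ in
each of the fibres over $0$ and $\infty$ have sum divisible by $3$. These
indices are $1,m$ in the first case and $1,4,m$ in the second, so they all
lie over $\infty$.

Thus $g_0$ is a product of $3$-cycles, and $g_1$ is a product of
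$\lfloor n/2\rfloor$ disjoint transpositions. The cycle type of $g_\infty$
is $(m,1,3,\ldots,3)$ or $(m,4,1,3,\ldots,3)$.

\smallskip\noindent{\it Field of definition.} Let $\tilde\phi$ be a
conjugate of $\phi$ under an automorphism of $\C$. It has the same values
and indices as $\phi$ at $0,1,\infty$, and elsewhere it has the same indices
as $\pi$. So a branch $\tilde w$ of $\pi^{-1}\circ\tilde\phi$ is locally
injective away from $0,1,\infty$, has monodromy in $\Gamma$, and has
exponents $\theta_0,\theta_1,\theta_\infty$. These properties determine its
Schwarzian derivative. Hence $\tilde w=M\circ w$ for a M\"obius
transformation $M$, and $M\Gamma M^{-1}\subset\Gamma$.

It follows that $M$ induces an automorphism of $\P^1/\Gamma$ that fixes $1$
and preserves $\{0,\infty\}$. So $\tilde\phi=\phi^{\pm1}$. Since
$\tilde\phi(\infty)=\infty$, we have $\tilde\phi=\phi$. Therefore
$\phi\in\Q(x)$.

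\smallskip\noindent{\it Monodromy.} In the first case $g_\infty^3$ is an
$m$-cycle, with $n=2m-1$ and $m\geq8$. In the second case $g_\infty^{12}$ is
an $m$-cycle, with $n=2m+4$ and $m\geq7$ odd. In both cases $(m,n)=1$ and
$n/3<m\leq n-3$. There is no system of two blocks: $g_0$ has odd order and
$g_\infty$ has a fixed point, so both would preserve each block,
contradicting transitivity. By Lemma \ref{lemfull}, $\phi$ is full.

Finally, $g_0$ is even, and $g_1$ is odd because $\lfloor n/2\rfloor$ is
odd. The shape of $\delta_\phi$ follows from \eqref{eqdelta}.
\end{proof}

\subsection{Specializing at primes}

We need the following consequences of the asymptotic formulas of
Friedlander--Iwaniec \cite{FI} and Heath-Brown--Moroz \cite{HBM}. The latter
extends Heath-Brown's theorem \cite{HB} on $a^3+2b^3$.

\begin{theorem}[\cite{FI,HBM}]\label{thprimes}
Let $X$ and $Z$ be large.
\begin{itemize}
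\item[{\rm (a)}] There are $\gg X^{3/4}/\log X$ pairs of positive integers
  $(a,b)$ for which $a^2+b^4$ is a prime at most $X$.
\item[{\rm (b)}] Let $F$ be an irreducible primitive integral binary cubic
  form with $F(1,1)$ positive and odd. For some constant $c$, there are
  $\gg_F Z^2/(\log Z)^c$ pairs of positive integers $a,b\leq Z$ for which
  $F(a,b)$ is prime.
\end{itemize}
\end{theorem}

The pairs in this theorem are coprime. Each prime comes from $O(1)$ pairs:
this is classical in (a), and in (b) it follows from the bound of Bombieri
and Schmidt \cite{BS} for Thue equations. In particular, we may discard the
pairs for which the prime is at most $n$.

\vspace{.1in}
\noindent{\bf Proof of Theorem \ref{thn}:} In each of three cases we choose
a cover and a substitution $t=\tau(s)$. Below, $q$ is a prime larger than
$n$, and $r_0,r_1,r_\infty$ are as in Proposition \ref{propbeck}.

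\subsubsection*{The case $n\equiv1\pmod4$}
Use the cover $\Phi$ of Proposition \ref{propPhi}. Given a prime
$p=a^2+b^4\leq X$, put
\begin{equation*}
s=\frac{a}{b^2},\qquad t=1+s^2=\frac{p}{b^4},\qquad 1-t=-\frac{a^2}{b^4}.
\end{equation*}
For $q\neq p$ we have $r_0\leq0$, $2\mid r_1$ and $4\mid r_\infty$. So $K_t$
is unramified at $q$, by Proposition \ref{propbeck}. At $p$ we have $r_0=1$,
so $K_t$ is ramified.

Distinct pairs give distinct numbers $s$, of height at most $X^{1/2}$. By
Lemma \ref{lemhilb}, $K_t$ is an $S_n$-field for all but $O_n(X^{1/2})$
pairs. Theorem \ref{thprimes}(a) now gives $P_n(X)\gg_nX^{3/4}/\log X$.

\subsubsection*{The case $n\equiv1\pmod3$}
Use the cover $\phi_3$ and the form $F_1=a^3+2b^3$. Given a prime
$p=F_1(a,b)$, put
\begin{equation*}
s=\frac ab,\qquad t=-\frac{2b^3}{a^3},\qquad 1-t=\frac{p}{a^3}.
\end{equation*}
For $q\neq p$ we have $3\mid r_0$, $3\mid r_\infty$ and $r_1\leq0$, while
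$r_1=1$ at $p$. So $p$ is the only prime larger than $n$ that ramifies in
$K_t$.

By Lemmas \ref{lemhilb} and \ref{lempadedisc}, $K_t$ is an $S_n$-field for
all but $O_n(Z)$ of the pairs with $a,b\leq Z$. We apply Theorem
\ref{thprimes}(b) with $Z=(X/4)^{1/3}$ to obtain the stated bound.

\subsubsection*{The case $n\equiv3,6\pmod{12}$}
Use the cover $\phi$ of Proposition \ref{proptet}, with
$\delta_\phi(t)\sim C(1-t)$. We have not computed $C$, so we prepare two
substitutions. Let $F_1$ be as above and let $F_2=a^3+3a^2b-b^3$. Both forms
satisfy the hypotheses of Theorem \ref{thprimes}(b). Define functions
$\tau_1,\tau_2$ of degree $6$ in $s=a/b$ by
\begin{equation*}
\begin{array}{ll}
\displaystyle\tau_1=\frac{8a^3b^3}{F_1^2},&\qquad
\displaystyle 1-\tau_1=\frac{(a^3-2b^3)^2}{F_1^2};\\[.2in]
\displaystyle\tau_2=\frac{4(a^2+ab+b^2)^3}{3F_2^2},&\qquad
\displaystyle 1-\tau_2=-\frac{(a^3-3a^2b-6ab^2-b^3)^2}{3F_2^2}.
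\end{array}
\end{equation*}
The formulas on the right follow by expansion. They give
$\delta_\phi(\tau_1)\sim C$ and $\delta_\phi(\tau_2)\sim-3C$. We may
therefore choose $i\in\{1,2\}$ so that $\delta_\phi(\tau_i)$ is not a
square.

Given a prime $p=F_i(a,b)>n$, put $t=\tau_i(a/b)$. For $q\neq p$ we have
$3\mid r_0$, $2\mid r_1$ and $r_\infty\leq0$, so $K_t$ is unramified at $q$.
The resultant of $F_1$ and $ab$ is $\pm2$, and that of $F_2$ and
$a^2+ab+b^2$ is $9$. Hence $r_\infty=2$ at $p$. Since $g_\infty^2\neq1$, the
prime $p$ ramifies.

By Lemma \ref{lemhilb}, $K_t$ is an $S_n$-field for all but $O_n(Z)$ of the
pairs with $a,b\leq Z$. Theorem \ref{thprimes}(b) with $Z=(X/4)^{1/3}$
completes the proof. $\Box$

\end{document}
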